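\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[linktocpage]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\met}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ht}{\mathsf{P}}
\newcommand{\B}{\mathsf{b}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Ball}{\mathscr{C}}
\newcommand{\Adm}{\mathscr{A}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\kk}{\underline{k}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\Lipb}{\mathrm{Lip}_{\mathrm{b}}}
\newcommand{\Lipbs}{\mathrm{Lip}_{\mathrm{bs}}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Ent}{\mathrm{Ent}}
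\newcommand{\TestF}{\mathrm{TestF}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\BE}{\mathrm{BE}}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\TE}{\mathrm{TE}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Coarse Ricci curvature and the endpoint transport estimate on spaces with variable Ricci bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,\met,\meas)$ be an infinitesimally Hilbertian metric measure space, and let $k\colon X\to\R$ be lower semicontinuous and bounded from below. On $\RCD$ spaces, Braun, Habermann and Sturm characterized the condition $\CD(k,\infty)$ by $p$-transport estimates for the heat flow with $1<p<\infty$. We prove the endpoint case $p=1$. It says that $\CD(k,\infty)$ holds exactly when the coarse Ricci curvature of the heat flow at infinitesimally close points is at least $k$.

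We also remove the a priori curvature bound. For constant $K$, we show that $\RCD(K,\infty)$ is equivalent to the conjunction of
\begin{itemize}
\item the estimate $\Lip(\Ht_tf)\le \e^{-Kt}\,\Lip(f)$, that is, contractivity of the heat flow in $W_1$, and
\item the eikonal equation $|\D u|=1$ for Kantorovich potentials of the cost $\met$.
\end{itemize}
Sticky Brownian motion shows that the Sobolev-to-Lipschitz property cannot take the place of the second condition. In contrast, we prove that this property and a $q$-gradient estimate for any finite $q$ imply $\RCD(K,\infty)$, with no further regularity assumption.
\end{abstract}

\tableofcontents

\section{Introduction}

In all that follows, $(X,\met)$ is a complete separable metric space, and $\meas$ is a Borel measure on $X$ with full support such that $\meas[B_r(o)]\le C\e^{Cr^2}$ for some $o\in X$, some $C>0$ and all $r>0$. We suppose that $(X,\met,\meas)$ is \emph{infinitesimally Hilbertian}: the Cheeger energy $\E(f)=\int_X|\D f|^2\dd\meas$ is a quadratic form, so that the heat flow $(\Ht_t)_{t\ge0}$ is linear. We fix a lower semicontinuous function $k\colon X\to\R$ with $k_0:=\inf k>-\infty$. No curvature bound is assumed.

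On a Riemannian manifold, a lower Ricci bound is equivalent to contractivity of the heat flow in the Wasserstein distance $W_p$ for any one $p\in[1,\infty]$, by a theorem of von Renesse and Sturm \cite{vRS}. For metric measure spaces, the case $p=2$ is due to Ambrosio, Gigli and Savar\'e \cite{AGSb,AGSc}, and Savar\'e \cite{Sav} showed that $\RCD(K,\infty)$ implies contractivity for every $p$. The converse becomes harder as $p$ decreases. Han \cite{Han} treated the gradient estimates dual to $p\in(1,2)$ under an additional regularity assumption. Braun, Habermann and Sturm \cite[Theorem 1.1]{BHS} proved the equivalence for all $p\in(1,\infty)$ and variable $k$, on spaces already known to be $\RCD(K,\infty)$ for some $K$. Both arguments need $p>1$. We know of no earlier converse for $p=1$ on general $\RCD$ spaces, even for constant $k$.

Our main result covers the whole range of exponents and needs no a priori curvature bound.

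\begin{thm}\label{main}
For all $p,q\in[1,\infty)$, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item the curvature-dimension condition $\CD(k,\infty)$,
\item the gradient estimate $\GE_q(k)$ together with the Sobolev-to-Lipschitz property,
\item the transport estimate $\TE_p(k)$ together with the eikonal property, and
\item the coarse Ricci bound $\CR(k)$ together with the eikonal property.
\end{enumerate}
If $p\ge2$, the eikonal property in \textnormal{(iii)} may be replaced by the Sobolev-to-Lipschitz property. This replacement is impossible in \textnormal{(iii)} for $p=1$, and it is impossible in \textnormal{(iv)}.
\end{thm}

Since (i) makes the space $\RCD(k_0,\infty)$, each of these conditions also yields the evolution variational inequality, the Bochner inequalities and the pathwise coupling of \cite{BHS}. In the next subsections we define the conditions and indicate where each implication is proved. Background material is gathered in Section \ref{prelim}.

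\subsection{Curvature-dimension condition and gradient estimates}

Following \cite{Stu}, the condition $\CD(k,\infty)$ requires that any two probability measures with finite second moment and finite entropy be joined by a $W_2$-geodesic $(\mu_t)_{t\in[0,1]}$, represented by a measure $\boldsymbol\pi$ on geodesics, such that for all $t\in[0,1]$,
\begin{equation*}
\Ent_\meas(\mu_t)\le(1-t)\Ent_\meas(\mu_0)+t\,\Ent_\meas(\mu_1)-\int_0^1\!\!\int \min\{s(1-t),t(1-s)\}\,k(\gamma_s)\,|\dot\gamma|^2\dd\boldsymbol\pi(\gamma)\dd s.
\end{equation*}
Under our standing assumptions, $\RCD(K,\infty)$ means $\CD(K,\infty)$ with a constant $K\in\R$.

\begin{Def}
Let $(\Ht^{qk}_t)_{t\geq 0}$ be the semigroup generated by $\Delta-qk$. The \emph{gradient estimate} $\GE_q(k)$ holds if $|\D\Ht_tf|^q\le\Ht_t^{qk}(|\D f|^q)$ $\meas$-a.e.\ for all $f\in W^{1,2}(X)$ and $t\ge0$.

The \emph{Sobolev-to-Lipschitz property} holds if every $f\in W^{1,2}(X)$ with $|\D f|\le1$ $\meas$-a.e.\ has a $1$-Lipschitz representative.
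\end{Def}

For $q\le2$, the implication from (ii) to (i) follows from \cite{AGSc,BHS}. For $q>2$ and constant $k$, it was proved in \cite{Han} under the assumption that $\Delta|\D f|^2$ is a measure for a dense class of test functions $f$. Theorems \ref{GEtoEik} and \ref{constant} show that this assumption is unnecessary.

\subsection{Transport estimates and coarse Ricci curvature}

By \emph{Brownian motion} we mean a Markov family $(\PP_x)_{x\in X}$ of laws of continuous paths $\B$ with $\B_0=x$ $\PP_x$-a.s., such that $\EE_x[f(\B_{2t})]=\Ht_tf(x)$ for $\meas$-a.e.\ $x$ whenever $f$ is bounded and Borel and $t\geq 0$. Let $\kk(x,y)$ be the limit, as $\eps\downarrow0$, of the infimum of $\int_0^1k(\gamma_s)\dd s$ over all geodesics $\gamma$ whose endpoints are $\eps$-close to $x$ and $y$. We use the conventions $\inf\emptyset=\infty$ and $\infty\cdot0=0$.

\begin{Def}[\cite{BHS}]
The \emph{transport estimate} $\TE_p(k)$ holds if Brownian motion exists and, for all probability measures $\mu_1,\mu_2$ with finite $p$-th moment, the quantity
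\begin{equation*}
W_p^{\kk}(\mu_1,\mu_2,t):=\inf\EE\Big[\e^{\int_0^{2t}p\kk(\B^1_r,\B^2_r)/2\dd r}\,\met^p(\B^1_{2t},\B^2_{2t})\Big]^{1/p}
\end{equation*}
is nonincreasing in $t$. The infimum runs over all couplings of two Brownian motions with initial laws $\mu_1$ and $\mu_2$.
\end{Def}

We shall use this condition only through the following infinitesimal consequence.

\begin{Def}
The \emph{Lipschitz contraction property} $\LC(K)$ holds if, for every bounded Lipschitz function $f$ and every $t\ge0$, the function $\Ht_tf$ has a Lipschitz representative with $\Lip(\Ht_tf)\le\e^{-Kt}\,\Lip(f)$. In this case we put, for $x\ne y$,
\begin{align*}
\met_t(x,y)&:=\sup\big\{\Ht_tf(x)-\Ht_tf(y): f\text{ bounded and $1$-Lipschitz}\big\},\\
\kappa(x,y)&:=\liminf_{t\downarrow0}\frac1t\Big(1-\frac{\met_t(x,y)}{\met(x,y)}\Big)\ \ge\ K.
\end{align*}
The \emph{coarse Ricci bound} $\CR(k)$ holds if $\LC(K)$ holds for some $K\in\R$ and
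\begin{equation*}
k_*(z):=\liminf_{x,y\to z,\ x\ne y}\kappa(x,y)\ \ge\ k(z)\quad\text{for every }z\in X.
\end{equation*}
\end{Def}

By duality, $\met_t(x,y)$ is the $W_1$-distance between the heat kernel measures at $x$ and $y$. Thus $\kappa$ is the continuous-time version \cite{Vey} of Ollivier's curvature \cite{Oll}. Proposition \ref{TEtoCR} leads from (iii) to (iv), and Theorems \ref{constant} and \ref{variable} lead from (iv) to (i).

Every $\RCD(K,\infty)$ space has the eikonal property, by Theorem \ref{GEtoEik}. In the setting of \cite{BHS} we therefore obtain the endpoint with no extra hypothesis, together with a formula for the best lower Ricci bound.

\begin{cor}
On an $\RCD(K,\infty)$ space, $\CD(k,\infty)$, $\TE_1(k)$ and the inequality $k\le k_*$ are equivalent.
\end{cor}

\subsection{The eikonal property}

\begin{Def}
The space has the \emph{eikonal property} if the following is true. Let $u\in W^{1,2}(X)$ be bounded and $1$-Lipschitz, and let $\pi$ be a finite Borel measure on $X\times X$ with $\meas$-absolutely continuous marginals such that
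\begin{equation*}
u(x)-u(y)=\met(x,y)>0\quad\text{for $\pi$-a.e.\ }(x,y).
\end{equation*}
Then $|\D u|=1$ almost everywhere with respect to both marginals of $\pi$.
\end{Def}

This is the analogue for the cost $\met$ of the metric Brenier theorem of \cite{AGSa}. Like the Sobolev-to-Lipschitz property, it expresses compatibility of the distance with the energy, and it involves no curvature. For instance, the slope of $u$ at the points $x$ and $y$ above equals $1$ in any length space. By Cheeger's theorem \cite{Che}, the slope equals $|\D u|$ a.e.\ if $\meas$ is doubling and a weak $(1,2)$-Poincar\'e inequality holds. Length spaces of this kind thus have the eikonal property. For constant bounds, our results read as follows.

\begin{cor}\label{constcor}
The space is $\RCD(K,\infty)$ if and only if it satisfies $\LC(K)$ and has the eikonal property. In particular, a doubling length space with a weak $(1,2)$-Poincar\'e inequality is $\RCD(K,\infty)$ if and only if it satisfies $\LC(K)$.
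\end{cor}

One might expect $\LC(K)$ and the Sobolev-to-Lipschitz property to suffice. Theorem \ref{example} disproves this. One case is left open: for $1<p<2$, we do not know whether the Sobolev-to-Lipschitz property can replace the eikonal property in (iii).

\subsection{From Lipschitz bounds to pointwise bounds}

The estimate $\LC(K)$ controls only the supremum of a gradient, and a priori no second-order calculus is available. Our starting point is that $\LC(0)$ makes the set of $1$-Lipschitz functions invariant not only under the heat equation, but also under
\begin{equation*}
\partial_tw=\Delta w+b\,(1-|\D w|^2)\quad\text{for every bounded }b.
\end{equation*}
The reason is that the $L^2$-projection of $w$ onto this set is a Kantorovich potential, so that it has unit gradient wherever it differs from $w$. If $\Phi$ is the Gaussian distribution function, a suitable multiple of $\Phi^{-1}(\Ht_th)$ solves such an equation. This gives a sharp pointwise gradient bound for smoothed indicator functions $h$, and summing over level sets gives $\GE_1$. Variable bounds are reached by adding an absorption term away from the point under consideration.

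Several ingredients have a history. That the projection onto an invariant convex set decreases the energy goes back to Brezis and Stampacchia \cite{BS}; see Ouhabaz \cite{Ouh} for the general criterion. The Lipschitz bound for $\Phi^{-1}(\Ht_th)$ and the isoperimetric inequality for the heat kernel are due to Bakry and Ledoux \cite{BL}, and Bakry, Gentil and Ledoux \cite{BGL} combined them to obtain Wasserstein contraction. These works start from $\GE_1(K)$, which is our conclusion. Comparison with a one-dimensional heat flow is also the principle behind \cite{AC}. On graphs, M\"unch \cite{Mue} used an eikonal equation and a chain rule to draw isoperimetric consequences from Ollivier curvature.

\section{Preliminaries}\label{prelim}

\paragraph{Notation} We abbreviate $L^r:=L^r(X,\meas)$ and $W^{1,2}:=W^{1,2}(X)$, and we identify a function with its continuous representative if it has one. The bounded Lipschitz functions form the space $\Lipb$, and those with bounded support form $\Lipbs$. For Lipschitz $f$ and $\rho>0$, let
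\begin{equation*}
\Lambda_\rho f(x):=\sup_{0<\met(x,y)<\rho}\frac{|f(y)-f(x)|}{\met(x,y)},
\end{equation*}
with value $0$ if there is no such $y$. As $\rho\downarrow0$, this decreases to the slope $\lip(f)(x)$. We also put
\begin{equation*}
f^{[n]}:=\max\{\min\{f,\chi_n\},-\chi_n\},\quad\text{where}\quad\chi_n:=(n-\met(\cdot,o))^+.
\end{equation*}
This function is bounded, has bounded support, and equals $f$ on $\{|f|+\met(\cdot,o)\le n\}$. It is $1$-Lipschitz if $f$ is, and it lies in $W^{1,2}$ with $|\D f^{[n]}|\le1$ if the same is true of $f$.

\paragraph{First-order calculus} The following facts need no curvature bound; see \cite{AGSa,AGSb,GP}, and \cite{Bre} for the linear theory in d.
\begin{enumerate}[label=\alph*.]
\item\textbf{Carr\'e du champ.} The map $\Gamma(f):=|\D f|^2$ polarizes to a bilinear map $\Gamma(f,g)$, which obeys the chain and Leibniz rules. It is local: $|\D f|=|\D g|$ a.e.\ on any set where $f-g$ is constant. Locality defines $|\D f|\le\lip(f)$ for every Lipschitz $f$.

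\item\textbf{Relaxation.} For each $f\in W^{1,2}$ there are $f_n\in\Lipbs$ with $f_n\to f$ and $\lip(f_n)\to|\D f|$ in $L^2$.

\item\textbf{Heat flow.} The semigroup $\Ht_t=\e^{t\Delta}$ is symmetric and Markovian, and $\Ht_t1=1$. For $t>0$ it maps $L^2$ boundedly into $W^{1,2}$. The forms $\E_s(f,g):=s^{-1}\int_X(f-\Ht_sf)\,g\dd\meas$ satisfy $\E_s(f,f)\uparrow\E(f)\in[0,\infty]$ as $s\downarrow0$ for all $f\in L^2$. If $f\in W^{1,2}$, then $\|\Ht_tf-f\|_{L^2}=\oo(\sqrt t)$.

\item\textbf{Inhomogeneous equation.} Put $\Sol_T:=H^1([0,T];L^2)\cap L^2([0,T];\Dom(\Delta))$, a subspace of $C([0,T];W^{1,2})$. Given $y_0\in W^{1,2}$ and $F\in L^2([0,T];L^2)$, Duhamel's formula $y_t=\Ht_ty_0+\int_0^t\Ht_{t-r}F_r\dd r$ defines the unique solution of $(\partial_t-\Delta)y=F$ in $\Sol_T$ starting at $y_0$. If $y\in\Sol_T$ and $|\D y|$ are bounded, and $\Theta\in C^2(\R)$ vanishes at $0$, then $\Theta(y)\in\Sol_T$ and
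\begin{equation}\label{chain}
(\partial_t-\Delta)\Theta(y)=\Theta'(y)\,(\partial_t-\Delta)y-\Theta''(y)\,\Gamma(y).
\end{equation}
\end{enumerate}

\paragraph{Results on $\RCD$ spaces} Let $\TestF$ be the set of $f\in\Dom(\Delta)\cap L^\infty$ with $\Gamma(f)\in L^\infty$ and $\Delta f\in W^{1,2}$. We rely on two known theorems.

\begin{thm}[\cite{AGSb,AGMR,AGSc,Sav}]\label{AGS}
The Sobolev-to-Lipschitz property and $\GE_2(K)$ together imply $\RCD(K,\infty)$.

Conversely, an $\RCD(K,\infty)$ space has the Sobolev-to-Lipschitz property and satisfies $\GE_1(K)$. On such a space, $\Gamma(f)\in W^{1,2}$ for $f\in\TestF$, and the functions which vanish outside a compact set are dense in $W^{1,2}$, since $\E$ is quasi-regular. Moreover, the heat kernel measures at $x$ converge to $\delta_x$ in $W_2$ as $t\downarrow0$, for every $x\in X$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1 and Lemma 3.8]{BHS}}]\label{BHSthm}
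On an $\RCD(K,\infty)$ space, $\CD(k,\infty)$ is equivalent to $\GE_q(k)$ for each $q\in[1,\infty)$, and it implies $\TE_p(k)$ for each $p\in[1,\infty)$. It is also equivalent to the Bochner inequality $\BE_2(k,\infty)$, that is, to
\begin{equation}\label{bochner}
-\frac12\E(\Gamma(f),\phi)-\int_X\Gamma(f,\Delta f)\,\phi\dd\meas\ \ge\ \int_Xk\,\Gamma(f)\,\phi\dd\meas
\end{equation}
for all $f\in\TestF$ and all nonnegative $\phi\in W^{1,2}\cap L^\infty$.
\end{thm}

\paragraph{The Gaussian profile} Let $\Phi$ be the standard normal distribution function and $I:=\Phi'\circ\Phi^{-1}$. On $(0,1)$ we have $I(1-a)=I(a)\le1/2$ and
\begin{equation*}
(\Phi^{-1})'=1/I,\qquad I'=-\Phi^{-1},\qquad I''=-1/I.
\end{equation*}
For $\eps\in(0,1/2)$ we write $\zeta:=-\Phi^{-1}(\eps)>0$. The usual tail bounds give $\zeta\le\sqrt{2\log(1/\eps)}$, and $I(\eps)\le2\zeta\eps$ if $\zeta\ge1$. Finally, $\Adm_\eps$ denotes the set of Lipschitz functions $h$ with $\eps\le h\le1-\eps$ and $h-\eps\in L^1\cap W^{1,2}$.

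\section{Lipschitz bounds along nonlinear heat flows}\label{invariance}

In this section we assume $\LC(K)$ and the eikonal property.

\subsection{Projection onto the $1$-Lipschitz functions}

Let $\Ball\subset L^2$ be the closed convex set of functions with a $1$-Lipschitz representative, and let $\Pi$ be the nearest point projection onto $\Ball$.

\begin{lma}\label{projection}
Let $M>0$, let $w\in L^1$ satisfy $|w|\le M$, and put $u:=\Pi w$ and $g:=w-u$. Then $|u|\le M$, $g\in L^1$ and $\int_Xg\dd\meas=0$. There is a finite measure $\pi$ on $X\times X$ with marginals $g^+\meas$ and $g^-\meas$ such that
\begin{equation}\label{rays}
0<\met(x,y)=u(x)-u(y)\le2M\quad\text{for $\pi$-a.e.\ }(x,y).
\end{equation}
\end{lma}

\begin{proof}
Truncating $u$ at $\pm M$ gives an element of $\Ball$ which is at least as close to $w$, so $|u|\le M$. The projection satisfies
\begin{equation}\label{VI}
\int_Xg\,(u'-u)\dd\meas\le0\quad\text{for every }u'\in\Ball.
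\end{equation}
Let $u_\eta$ be the truncation of $u$ at $\pm\eta$. The choice $u':=u-u_\eta$ gives $\int_Xg\,u_\eta\dd\meas\ge0$, hence
\begin{equation*}
\int_X|u|\min\{|u|/\eta,1\}\dd\meas\le\int_X|w|\dd\meas.
\end{equation*}
Letting $\eta\downarrow0$ shows that $u$ and $g$ lie in $L^1$. If $f$ is bounded and $1$-Lipschitz, we take $u':=f^{[n]}$ in \eqref{VI} and let $n\to\infty$ to get
\begin{equation}\label{KR}
\int_Xg\,f\dd\meas\le\int_Xg\,u\dd\meas.
\end{equation}
Since $f$ may be any constant, $\int_Xg\dd\meas=0$.

Let $\pi$ be an optimal coupling of $g^+\meas$ and $g^-\meas$ for the distance $\met':=\min\{\met,3M\}$. Kantorovich--Rubinstein duality \cite[Chapter 5]{Vil} and \eqref{KR} yield
\begin{equation*}
\int\met'\dd\pi\le\int_Xg\,u\dd\meas=\int\big(u(x)-u(y)\big)\dd\pi(x,y).
\end{equation*}
On the other hand, $u(x)-u(y)\le\min\{\met(x,y),2M\}\le\met'(x,y)$. Equality therefore holds $\pi$-a.e., and it forces $\met'=\met$ there. The diagonal is $\pi$-negligible because the marginals are mutually singular.
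\end{proof}

\begin{lma}\label{energy}
In Lemma \ref{projection}, suppose in addition that $w\in W^{1,2}$. Then $u\in W^{1,2}$, and $|\D u|=1$ a.e.\ on $\{g\ne0\}$. If $\lambda$ is a bounded Borel function on $X\times X$ with $\lambda(x,y)\le\kappa(x,y)$ whenever $0<\met(x,y)\le2M$, then
\begin{equation*}
\E(u,g)\ge\int\lambda\,\met\dd\pi.
\end{equation*}
\end{lma}

\begin{proof}
By \eqref{rays},
\begin{equation}\label{Es}
\E_s(u,g)=\int\frac{\met(x,y)-\big(\Ht_su(x)-\Ht_su(y)\big)}{s}\dd\pi(x,y).
\end{equation}
The integrand is at least $(\met-\met_s)/s\ge\met\,(1-\e^{-Ks})/s$. It is thus bounded from below on $\{\met\le2M\}$, uniformly in $s\le1$. Consequently,
\begin{equation*}
\E_s(u,u)=\E_s(u,w)-\E_s(u,g)\le\E_s(u,u)^{1/2}\,\E(w)^{1/2}+C,
\end{equation*}
so $\E_s(u,u)$ stays bounded as $s\downarrow0$ and $u\in W^{1,2}$. The eikonal property, applied to $u$ and $\pi$, gives $|\D u|=1$ a.e.\ on $\{g\neq0\}$. The last claim follows from \eqref{Es} by Fatou's lemma.
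\end{proof}

\subsection{The Sobolev-to-Lipschitz property}

\begin{Prop}\label{SL}
The space has the Sobolev-to-Lipschitz property.
\end{Prop}

\begin{proof}
Let $w\in W^{1,2}$ with $|\D w|\le1$. Passing to $w^{[n]}$, we may assume that $w\in L^1$ and $|w|\le M$. For $a\in[0,1)$, let $\delta(a)$ be the infimum of $\|aw-f\|_{L^\infty}$ over all $1$-Lipschitz functions $f$. Then $\delta$ is continuous and $\delta(0)=0$.

Apply the two lemmas to $aw$. For $\pi$-a.e.\ $(x,y)$ we have $g(x)>0>g(y)$ and
\begin{equation*}
g(x)-g(y)=aw(x)-aw(y)-\met(x,y)\le2\delta(a).
\end{equation*}
Hence $|g|\le2\delta(a)$ a.e. The function $\Gamma(u,g)=a\,\Gamma(u,w)-\Gamma(u)$ is at most $a-1$ a.e.\ on $\{g\ne0\}$, and by locality it vanishes a.e.\ on $\{g=0\}$. It follows that $\meas[g\ne0]<\infty$ and, by Lemma \ref{energy} with $\lambda=K$,
\begin{equation*}
(1-a)\,\meas[g\ne0]\le-\E(u,g)\le|K|\int_Xg\,u\dd\meas\le2|K|M\,\delta(a)\,\meas[g\ne0].
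\end{equation*}
Thus $2|K|M\,\delta(a)<1-a$ implies $g=0$, and hence $aw\in\Ball$ and $\delta(a)=0$. The zero set of $\delta$ is therefore open and closed in $[0,1)$. So $aw\in\Ball$ for all $a<1$, and $w\in\Ball$.
\end{proof}

\subsection{An invariance principle}

\begin{thm}\label{inv}
Let $M>0$ and $\ell\in\Lipb$ be such that
\begin{equation*}
\kappa(x,y)\ge\ell(x)+M\,\Lip(\ell)\quad\text{whenever }0<\met(x,y)\le2M.
\end{equation*}
Let $w\in\Sol_T$ satisfy, for some $A>0$ and a.e.\ $t$, the conditions $w_t\in L^1$, $|w_t|\le M$, $|\D w_t|\le A$ and
\begin{equation*}
\partial_tw_t=\Delta w_t+\ell\,w_t+b_t\,\big(1-\Gamma(w_t)\big)+a_t,
\end{equation*}
where $b_t$ is a function with $|b_t|\le A$ and $a_t$ is a real number. If $w_0\in\Ball$, then $w_t\in\Ball$ for every $t\in[0,T]$.
\end{thm}

\begin{proof}
The functional $w\mapsto\|w-\Pi w\|_{L^2}^2/2$ is differentiable on $L^2$, with Lipschitz gradient $w-\Pi w$. Hence, with $g_t:=w_t-\Pi w_t$, the function $t\mapsto\|g_t\|_{L^2}^2/2$ is absolutely continuous with derivative $\int_Xg_t\,\partial_tw_t\dd\meas$. We estimate this at a.e.\ fixed time, using the notation of Lemma \ref{projection}.

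The constant $a$ does not contribute, since $\int_Xg\dd\meas=0$. The Laplacian contributes
\begin{equation*}
\int_Xg\,\Delta w\dd\meas=-\E(g)-\E(u,g).
\end{equation*}
Next, $\int_Xg\,\ell\,w\dd\meas=\int_X\ell\,g^2\dd\meas+\int_Xg\,\ell\,u\dd\meas$. By \eqref{rays} and Lemma \ref{energy},
\begin{align*}
\int_Xg\,\ell\,u\dd\meas&=\int\Big(\ell(x)\,\met(x,y)+\big(\ell(x)-\ell(y)\big)\,u(y)\Big)\dd\pi(x,y)\\
&\le\int\big(\ell(x)+M\,\Lip(\ell)\big)\,\met(x,y)\dd\pi(x,y)\le\E(u,g).
\end{align*}
Finally, $1-\Gamma(w)=\Gamma(u)-\Gamma(w)=-\Gamma(g,u+w)$ a.e.\ on $\{g\ne0\}$. Therefore
\begin{equation*}
\int_Xg\,b\,\big(1-\Gamma(w)\big)\dd\meas\le A(1+A)\int_X|g|\,|\D g|\dd\meas\le\E(g)+\frac{A^2(1+A)^2}{4}\,\|g\|_{L^2}^2.
\end{equation*}
Adding up, we get $\frac{\mathrm d}{\mathrm dt}\|g_t\|_{L^2}^2\le C\,\|g_t\|_{L^2}^2$ for a.e.\ $t$. Since $g_0=0$, Gronwall's lemma completes the proof.
\end{proof}

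\subsection{Gaussian comparison}

The absorption term $V$ in the next statement is needed only for variable bounds. If $V=0$ and $L=K$, then \eqref{kappaV} holds for every $M$, and $v_t=\Ht_th$.

\begin{Prop}\label{gauss}
Let $h\in\Adm_\eps$ and $\sigma_0>0$ be such that $\sigma_0\Phi^{-1}(h)$ is $1$-Lipschitz. Given $L\in\R$ and $T>0$, put
\begin{equation*}
\sigma_t:=\Big(\sigma_0^2\,\e^{2Lt}+2\int_0^t\e^{2Lr}\dd r\Big)^{1/2}.
\end{equation*}
Suppose that $M\ge2\zeta\max_{[0,T]}\sigma$ and a nonnegative $V\in\Lipb$ satisfy
\begin{equation}\label{kappaV}
\kappa(x,y)\ge L-V(x)+M\,\Lip(V)\quad\text{whenever }0<\met(x,y)\le2M.
\end{equation}
Then there are $v_t\in\Adm_\eps$, $t\in[0,T]$, such that $\sigma_t\Phi^{-1}(v_t)$ is $1$-Lipschitz and, $\meas$-a.e.,
\begin{gather}
0\le\Ht_th-v_t\le\zeta\int_0^t\Ht_rV\dd r,\label{close}\\
|\D v_t|\le\frac{I(v_t)}{\sigma_t}\le\e^{-Lt}\,\frac{\Ht_tI(h)}{\sigma_0}+\zeta\int_0^t\e^{-L(t-r)}\,\frac{\Ht_{t-r}V}{\sigma_r}\dd r.\label{gradv}
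\end{gather}
\end{Prop}

\begin{proof}
\emph{Construction.} Define $\psi(a):=I(a)\,(\Phi^{-1}(a)+\zeta)$ on $[\eps,1-\eps]$, and extend it to $\R$ continuously by constants. Then $\psi$ is Lipschitz, $0\le\psi\le\zeta$, and $\psi=0$ on $(-\infty,\eps]$. Picard iteration in $C([0,T];L^2)$, started at $\Ht_t(h-\eps)$, produces a solution of
\begin{equation*}
y_t=\Ht_t(h-\eps)-\int_0^t\Ht_{t-r}\big(V\psi(\eps+y_r)\big)\dd r,
\end{equation*}
and $y\in\Sol_T$. By $\LC(K)$, the iterates obey $\Lip(y_t^{n+1})\le C+C\int_0^t\Lip(y^n_r)\dd r$. Hence $\Lip(y_t)$ is bounded on $[0,T]$. Since $y^-\psi(\eps+y)=0$, testing the equation with $y^-$ shows that $\|y_t^-\|_{L^2}$ is nonincreasing. Thus $0\le y_t\le\Ht_t(h-\eps)$. It follows that $v_t:=\eps+y_t$ belongs to $\Adm_\eps$ and satisfies \eqref{close}, and that
\begin{equation*}
(\partial_t-\Delta)v=-V\psi(v).
\end{equation*}

\emph{Lipschitz bound.} Put $Z:=\Phi^{-1}(v)$ and $w:=\sigma\,(Z+\zeta)$. Then $w\in\Sol_T$, $w_t\in L^1$, $0\le w\le M$, and $|\D w|$ is bounded. The chain rule \eqref{chain} gives
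\begin{equation*}
(\partial_t-\Delta)Z=-V(Z+\zeta)-Z\,\Gamma(Z).
\end{equation*}
As $\sigma'=1/\sigma+L\sigma$, we obtain
\begin{equation*}
(\partial_t-\Delta)w=(L-V)\,w+\frac Z\sigma\,\big(1-\Gamma(w)\big)+\frac\zeta\sigma.
\end{equation*}
By Theorem \ref{inv} with $\ell:=L-V$, every $w_t$ is $1$-Lipschitz. In particular, $|\D v|\le I(v)/\sigma$.

\emph{Pointwise bound.} We have $Z\psi(v)=Z\,\Phi'(Z)\,(Z+\zeta)\le\zeta$, because $|Z|\,\Phi'(Z)\le1/2$. Using \eqref{chain} and the gradient bound just proved,
\begin{equation*}
(\partial_t-\Delta)I(v)=VZ\psi(v)+\frac{\Gamma(v)}{I(v)}\le\zeta V+\frac{I(v)}{\sigma^2}.
\end{equation*}
Therefore $(\partial_t-\Delta+L)\big(I(v)/\sigma\big)\le\zeta V/\sigma$. The function $I(v)/\sigma$ differs from an element of $\Sol_T$ by a smooth function of time alone, and $\Ht_t$ preserves constants. Duhamel's formula thus applies, and it gives \eqref{gradv}.
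\end{proof}

\section{Constant curvature bounds}

\subsection{From Lipschitz contraction to the $1$-gradient estimate}

\begin{thm}\label{constant}
The eikonal property and $\LC(K)$ imply $\GE_1(K)$ and $\RCD(K,\infty)$.
\end{thm}

\begin{proof}
Fix $t>0$ and a nonnegative $f\in\Lipbs$, and let $S:=\sup f$. For $c\in(0,S)$, consider the truncated signed distance
\begin{equation*}
u_c:=\min\big\{\met(\cdot,\{f\le c\}),1\big\}-\min\big\{\met(\cdot,\{f\ge c\}),1\big\}.
\end{equation*}
Then $u_c+1\in\Lipbs$. At each point one of the two terms vanishes, so $|\D u_c|\le1$ by locality. By Proposition \ref{SL}, $u_c$ is $1$-Lipschitz. For $\sigma>0$, the function $h_c:=\Phi(u_c/\sigma)$ lies in $\Adm_\eps$ with $\eps:=\Phi(-1/\sigma)$. Proposition \ref{gauss} with $V=0$, $L=K$ and $\sigma_0=\sigma$ gives
\begin{equation}\label{level}
|\D\Ht_th_c|\le\e^{-Kt}\,\Ht_tI(h_c)/\sigma.
\end{equation}

We now integrate over the levels. The functions $f_\sigma:=\int_0^S(h_c-\eps)\dd c$ are uniformly bounded, vanish outside a fixed bounded set, and tend to $f$ pointwise as $\sigma\downarrow0$. Hence $f_\sigma\to f$ in $L^2$. Fix $\rho\in(0,1)$. If $|u_c(x)|<\rho$, then $|c-f(x)|\le\Lambda_\rho f(x)\,|u_c(x)|$. When $\Lambda_\rho f(x)>0$, this shows that for every $c$,
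\begin{equation*}
I(h_c(x))=\Phi'\Big(\frac{u_c(x)}{\sigma}\Big)\le\Phi'\Big(\frac{c-f(x)}{\sigma\Lambda_\rho f(x)}\Big)+\Phi'\Big(\frac\rho\sigma\Big).
\end{equation*}
When $\Lambda_\rho f(x)=0$, the first term on the right can be dropped for $c\ne f(x)$. In both cases,
\begin{equation}\label{coarea}
\int_0^S\frac{I(h_c)}{\sigma}\dd c\le\Lambda_\rho f+\frac S\sigma\,\Phi'\Big(\frac\rho\sigma\Big).
\end{equation}
Let $\phi\ge0$ be a bounded Borel function with bounded support. The map $F\mapsto\int_X\phi\,\Gamma(\Ht_tF,\Ht_tf)\dd\meas$ is a bounded linear functional on $L^2$. So \eqref{level}, \eqref{coarea} and Fubini's theorem imply
\begin{equation*}
\int_X\phi\,\Gamma(\Ht_tf_\sigma,\Ht_tf)\dd\meas\le\e^{-Kt}\int_X\Ht_t\big(\phi\,|\D\Ht_tf|\big)\,\Big(\Lambda_\rho f+\frac S\sigma\,\Phi'\Big(\frac\rho\sigma\Big)\Big)\dd\meas.
\end{equation*}
Let $\sigma\downarrow0$ and then $\rho\downarrow0$. As $\phi$ is arbitrary, we obtain $|\D\Ht_tf|\le\e^{-Kt}\,\Ht_t\lip(f)$ a.e.

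If $f\in W^{1,2}$ is nonnegative, we apply this to the positive parts of a relaxing sequence $(f_n)$. Since $\lip(f_n^+)\le\lip(f_n)$ and $\Ht_tf_n^+\to\Ht_tf$ in $W^{1,2}$, we get $|\D\Ht_tf|\le\e^{-Kt}\,\Ht_t|\D f|$. The identity $|\D f|=|\D f^+|+|\D f^-|$ extends this to all $f\in W^{1,2}$. This proves $\GE_1(K)$, and $\GE_2(K)$ follows by Jensen's inequality. Proposition \ref{SL} and Theorem \ref{AGS} now give $\RCD(K,\infty)$.
\end{proof}

\subsection{From $q$-gradient estimates to the eikonal property}

\begin{lma}\label{smoothing}
Assume the Sobolev-to-Lipschitz property and $\GE_q(K)$ for some $q\in[2,\infty)$. There is a constant $C=C(q,K)$ such that
\begin{equation*}
\Lip(\Ht_tF)\le C\,\|F\|_{L^\infty}/\sqrt t\quad\text{for all }F\in L^2\cap L^\infty\text{ and }t\in(0,1].
\end{equation*}
\end{lma}

\begin{proof}
By approximation in $L^2$, we may assume $F\in\Lipbs$. Then $A:=\sup_{0<t\le1}\sqrt t\,\big\||\D\Ht_tF|\big\|_{L^\infty}$ is finite by $\GE_q(K)$. For $s\le t/2$, the same estimate gives
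\begin{equation*}
|\D\Ht_tF|^q\le\e^{q|K|}\,\Ht_s\big(|\D\Ht_{t-s}F|^q\big)\le\e^{q|K|}\,(2A^2/t)^{(q-2)/2}\,\Ht_s\Gamma(\Ht_{t-s}F).
\end{equation*}
We integrate over $s\in[0,t/2]$ and use
\begin{equation*}
2\int_0^t\Ht_s\Gamma(\Ht_{t-s}F)\dd s=\Ht_t(F^2)-(\Ht_tF)^2\le\|F\|_{L^\infty}^2,
\end{equation*}
which follows from \eqref{chain}. The result is $t^{q/2}\,|\D\Ht_tF|^q\le C^2A^{q-2}\,\|F\|_{L^\infty}^2$, with $C$ depending only on $q$ and $K$. Hence $A^q\le C^2A^{q-2}\,\|F\|_{L^\infty}^2$, that is, $A\le C\,\|F\|_{L^\infty}$.
\end{proof}

\begin{thm}\label{GEtoEik}
Assume the Sobolev-to-Lipschitz property and $\GE_q(K)$ for some $q\in[1,\infty)$. Then $\LC(K)$ and the eikonal property hold. In particular, both hold on every $\RCD(K,\infty)$ space.
\end{thm}

\begin{proof}
By Jensen's inequality we may assume $q\ge2$. If $f$ is bounded and $1$-Lipschitz, the functions $\Ht_tf^{[n]}$ are uniformly bounded and $\e^{-Kt}$-Lipschitz, and they converge weakly$^*$ to $\Ht_tf$. A subsequence converges pointwise, which proves $\LC(K)$.

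Let $u$ and $\pi$ be as in the definition of the eikonal property, and let $\mu$ and $\nu$ be the marginals of $\pi$. By symmetry, it suffices to consider $\mu$. Exhausting $\pi$ by restrictions, we may assume that $\mu$ and $\nu$ have bounded densities, and that $\met\ge r_0$ $\pi$-a.e.\ for some $r_0>0$.

Put $G_t:=\Ht_t(|\D u|^q)$. Then $0\le G_t\le1$, and $\Lip(G_t)\le C/\sqrt t$ by Lemma \ref{smoothing}. Fix $\theta>0$, take $t\le1$ so small that $\rho:=\theta\sqrt t\le r_0$, and define
\begin{equation*}
c_t(x):=\min\{G_t(x)+C\theta,1\}^{1/q}.
\end{equation*}
By $\GE_q(K)$, the function $\e^{Kt}\,|\D\Ht_tu|$ is at most $1$ a.e., and it is at most $c_t(x)$ a.e.\ on $B_\rho(x)$. Therefore, for each fixed $x$, the function
\begin{equation*}
\e^{Kt}\,\Ht_tu+\big(1-c_t(x)\big)\,\big(\rho-\met(\cdot,x)\big)^+
\end{equation*}
has weak gradient at most $1$, so it is $1$-Lipschitz. Comparing its values at $x$ and at a point $y$ with $\met(x,y)\ge\rho$, we find
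\begin{equation*}
\big(1-c_t(x)\big)\,\rho\le\met(x,y)-\e^{Kt}\big(\Ht_tu(x)-\Ht_tu(y)\big).
\end{equation*}
The densities of $\mu$ and $\nu$ lie in $L^2$, so integration against $\pi$ gives
\begin{equation*}
\theta\sqrt t\int_X(1-c_t)\dd\mu\le\int_X\big(u-\e^{Kt}\,\Ht_tu\big)\dd(\mu-\nu)=\oo(\sqrt t).
\end{equation*}
Since $1-G_t\le q\,(1-c_t)+C\theta$ and $G_t\to|\D u|^q$ in $L^2$, we deduce $\int_X(1-|\D u|^q)\dd\mu\le C\theta\,\mu[X]$. Letting $\theta\downarrow0$ proves the eikonal property. The last assertion follows from Theorem \ref{AGS}.
\end{proof}

Theorems \ref{constant} and \ref{GEtoEik} together prove Corollary \ref{constcor}.

\section{Variable curvature bounds}

\subsection{A local gradient estimate}

In this subsection and the next, the space is $\RCD(K,\infty)$. By Theorem \ref{GEtoEik}, the results of Section \ref{invariance} are available. We first record a form of the Bakry--Ledoux inequalities \cite{BL}. Put $\tau_s:=\big(2\int_0^s\e^{2Kr}\dd r\big)^{1/2}$.

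\begin{lma}\label{BLlemma}
For $h\in\Adm_\eps$ and $s>0$, we have $\Ht_sh\in\Adm_\eps$, the function $\tau_s\Phi^{-1}(\Ht_sh)$ is $1$-Lipschitz, and
\begin{equation*}
I(\Ht_sh)\le\Ht_sI(h)+\e^{-Ks}\,\tau_s\,\Ht_s|\D h|.
\end{equation*}
\end{lma}

\begin{proof}
The first two claims follow from Proposition \ref{gauss} with $V=0$, $L=K$ and small $\sigma_0$, because $\sigma_s\ge\tau_s$. Hence $|\D\Ht_rh|\le I(\Ht_rh)/\tau_r$ for all $r>0$. By Duhamel's formula and $\GE_1(K)$,
\begin{equation*}
I(\Ht_sh)-\Ht_sI(h)=\int_0^s\Ht_{s-r}\frac{\Gamma(\Ht_rh)}{I(\Ht_rh)}\dd r\le\int_0^s\frac{\Ht_{s-r}|\D\Ht_rh|}{\tau_r}\dd r\le\Ht_s|\D h|\int_0^s\frac{\e^{-Kr}}{\tau_r}\dd r.
\end{equation*}
The last integral equals $\e^{-Ks}\tau_s$.
\end{proof}

The next result is a local version of $\GE_1(L)$, up to errors that are invisible at first order in time.

\begin{Prop}\label{local}
Let $z\in X$ and $L<k_*(z)$. There is a ball $B$ centered at $z$ with the following property. For every $f\in\Lipb\cap W^{1,2}$ and all small $t>0$, there are $F_t\in W^{1,2}$ and $R_t\ge0$ such that
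\begin{equation*}
|\D F_t|\le(1-Lt)\,\Ht_{t+t^2}|\D f|+R_t\quad\text{a.e.,}
\end{equation*}
and such that $\|F_t-\Ht_{t+t^2}f\|_{L^2(B)}$ and $\|R_t\|_{L^1(B)}$ are $\oo(t)$ as $t\downarrow0$.
\end{Prop}

\begin{proof}
\emph{The absorption term.} Choose $\theta,\delta>0$ such that $\kappa(x,y)\ge L+\theta$ for all distinct $x,y\in B_{4\delta}(z)$. Put $B:=B_\delta(z)$, $V_\infty:=(L+\theta-K)^+$ and
\begin{equation*}
V:=V_\infty\min\big\{(\met(\cdot,z)/\delta-2)^+,1\big\}.
\end{equation*}
Then \eqref{kappaV} holds as soon as $2M\le\delta$ and $M\,\Lip(V)\le\theta$. Indeed, if $x\in B_{3\delta}(z)$, then $y\in B_{4\delta}(z)$ and $\kappa(x,y)\ge L+\theta$. Otherwise $V(x)=V_\infty$ and $\kappa(x,y)\ge K\ge L+\theta-V_\infty$.

Let $\chi$ be a Lipschitz function which equals $1$ on $B$ and $0$ outside $B_{2\delta}(z)$, so that $V\le V_\infty(1-\chi)^2$. The function $\chi^2-2\chi\Ht_r\chi+\Ht_r(\chi^2)$ is nonnegative, equals $\Ht_r((1-\chi)^2)$ on $B$, and has integral $2r\,\E_r(\chi,\chi)\le2r\,\E(\chi)$. As $V$ is bounded, it follows that
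\begin{equation}\label{tail}
\|\Ht_rV\|_{L^1(B)}\le Cr\quad\text{and}\quad\|\Ht_rV\|_{L^2(B)}\le C\sqrt r.
\end{equation}
Here and below, constants may depend on $f$ but not on $r$ or $t$.

\emph{Slicing.} Treating $f^+$ and $f^-$ separately, we may assume $f\ge0$. Put $s:=t^2$, $\eps:=t^4$ and $N:=\lceil\sup f/\eps\rceil$. For $j=1,\dots,N$, let
\begin{equation*}
f_j:=\min\{(f/\eps-j)^+,1\}\quad\text{and}\quad h_j:=\eps+(1-2\eps)f_j.
\end{equation*}
Then $h_j\in\Adm_\eps$, since $\meas[f>\eps]<\infty$. At any given point, $I(h_j)=I(\eps)$ for all but at most one $j$. Using $N\eps\le C$ and $I(\eps)\le2\zeta\eps$, we get
\begin{equation}\label{slices}
\eps\sum_jf_j=(f-\eps)^+,\qquad\eps\sum_j|\D f_j|\le|\D f|,\qquad\eps\sum_jI(h_j)\le Ct^3.
\end{equation}

\emph{Evolution of the slices.} By Lemma \ref{BLlemma}, the function $\Ht_sh_j$ is an admissible initial datum in Proposition \ref{gauss}, with $\sigma_0:=\tau_s$ and $T:=t$. For small $t$ we have $\tau_s\ge t$ and $\sqrt r\le\sigma_r\le2\sqrt t$ on $[0,t]$. We may therefore take $M:=4\zeta\sqrt t$. Since $\zeta\le\sqrt{8\log(1/t)}$, this tends to $0$, so \eqref{kappaV} holds for small $t$. Let $v^j$ be the resulting evolutions, and put
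\begin{equation*}
F_t:=\frac{\eps}{1-2\eps}\sum_j\big(v_t^j-\eps\big).
\end{equation*}
By \eqref{close} and \eqref{slices},
\begin{equation*}
|F_t-\Ht_{t+s}f|\le\eps+C\zeta\int_0^t\Ht_rV\dd r.
\end{equation*}
By \eqref{tail}, the right-hand side has $L^2(B)$-norm at most $C\zeta t^{3/2}=\oo(t)$. Moreover, \eqref{gradv}, Lemma \ref{BLlemma} and \eqref{slices} give
\begin{equation*}
|\D F_t|\le\e^{-Lt-Ks}\,\Ht_{t+s}|\D f|+\frac{Ct^3}{\tau_s}+C\zeta\int_0^t\frac{\Ht_{t-r}V}{\sqrt r}\dd r.
\end{equation*}
The middle term is at most $Ct^2$. By \eqref{tail}, the last term has $L^1(B)$-norm at most $C\zeta t^{3/2}$. Since $|\D f|$ is bounded and $\e^{-Lt-Ks}\le1-Lt+Ct^2$, the claim follows.
\end{proof}

\subsection{From coarse Ricci bounds to Bochner's inequality}

\begin{thm}\label{variable}
On an $\RCD(K,\infty)$ space, the inequality $k\le k_*$ implies $\BE_2(k,\infty)$.
\end{thm}

\begin{proof}
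Fix $f\in\TestF$, and let $z$, $L$, $B$ and $F_t$ be as in Proposition \ref{local}. Let $\phi\in W^{1,2}\cap L^\infty$ be nonnegative and vanish outside $B$. The function $b:=\Gamma(\phi,f)+\phi\,\Delta f$ lies in $L^2$ and vanishes a.e.\ outside $B$. The Leibniz rule gives
\begin{equation*}
\int_X\phi\,\Gamma(f,F)\dd\meas=-\int_Xb\,F\dd\meas
\end{equation*}
for bounded $F\in W^{1,2}$, and hence for all $F\in W^{1,2}$. Since $F_t=f+t\Delta f+\oo(t)$ in $L^2(B)$,
\begin{equation*}
\int_X\phi\,\Gamma(f,F_t)\dd\meas=\int_X\phi\,\Gamma(f)\dd\meas+t\int_X\phi\,\Gamma(f,\Delta f)\dd\meas+\oo(t).
\end{equation*}
On the other hand, $2\,|\D f|\,\Ht_r|\D f|\le\Gamma(f)+\Ht_r\Gamma(f)$ for every $r$, and $\Gamma(f)\in W^{1,2}$. The gradient bound for $F_t$ thus yields
\begin{align*}
\int_X\phi\,\Gamma(f,F_t)\dd\meas&\le\frac{1-Lt}{2}\int_X\phi\,\big(\Gamma(f)+\Ht_{t+t^2}\Gamma(f)\big)\dd\meas+\oo(t)\\
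&=(1-Lt)\int_X\phi\,\Gamma(f)\dd\meas-\frac t2\,\E(\Gamma(f),\phi)+\oo(t).
\end{align*}
Comparing the two expansions proves \eqref{bochner} for this $\phi$, with $L$ in place of $k$.

Now let $k'\in\Lipb$ satisfy $k'\le k$, and let $\theta>0$. Take $L:=k'(z)-\theta$ and shrink $B$ so that $k'-2\theta\le L$ on $B$. Then \eqref{bochner} holds with $k'-2\theta$ in place of $k$ whenever $\phi$ vanishes outside $B$. By a finite Lipschitz partition of unity, it holds whenever $\phi$ vanishes outside a compact set. By Theorem \ref{AGS} and truncation, such $\phi$ are $W^{1,2}$-dense among the nonnegative elements of $W^{1,2}\cap L^\infty$. Both sides of the inequality are continuous in $\phi\in W^{1,2}$, so it holds for all these $\phi$. Finally, let $\theta\downarrow0$ and $k'\uparrow k$.
\end{proof}

\subsection{From transport estimates to coarse Ricci bounds}

We return to the standing assumptions of the introduction.

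\begin{Prop}\label{TEtoCR}
Assume $\TE_p(k)$ for some $p\in[1,\infty)$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The property $\LC(k_0)$ holds.
\item If $p\ge2$, then $\GE_2(k_0)$ holds.
\item If the space is $\RCD(K,\infty)$ for some $K$, then $\CR(k)$ holds.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\mu_t^x$ be the law of $\B_{2t}$ under $\PP_x$. We have $W_p^{\kk}(\delta_x,\delta_y,t)\le\met(x,y)$ and $\kk\ge k_0$, so
\begin{equation*}
W_p(\mu_t^x,\mu_t^y)\le\e^{-k_0t}\,\met(x,y).
\end{equation*}
This proves (a). It also shows that, for $f\in\Lipb$, the Lipschitz representative of $\Ht_tf$ is $x\mapsto\int_Xf\dd\mu^x_t$.

For (b) we follow Kuwada \cite{Kuw}. Let $f\in\Lipbs$, and integrate the inequality
\begin{equation*}
|f(x')-f(y')|\le\Lambda_\rho f(x')\,\met(x',y')+\Lip(f)\,\met^2(x',y')/\rho
\end{equation*}
against a $W_2$-optimal coupling of $\mu^x_t$ and $\mu^y_t$. Dividing by $\met(x,y)$ and letting $y\to x$, we get $\lip(\Ht_tf)^2(x)\le\e^{-2k_0t}\int_X(\Lambda_\rho f)^2\dd\mu_t^x$. Letting $\rho\downarrow0$ and using relaxation gives $\GE_2(k_0)$.

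For (c), fix $z\in X$ and $L<k(z)$. Since $\kappa\ge k_0$ by (a), we may assume $L>k_0$. By lower semicontinuity of $k$, there is an open ball $B$ centered at $z$ with $\kk\ge L$ on $B\times B$. Let $x,y\in B$ be distinct. For a coupling $(\B^1,\B^2)$ of Brownian motions starting at $x$ and $y$, let $D:=\met(\B^1_{2t},\B^2_{2t})$, and let $\xi$ be the time in $[0,2t]$ which the pair spends outside $B\times B$. Then
\begin{equation*}
\frac12\int_0^{2t}\kk(\B^1_r,\B^2_r)\dd r\ge Lt-c\,\xi,\quad\text{where }c:=(L-k_0)/2.
\end{equation*}
By $\TE_p(k)$ and Jensen's inequality, the coupling can be chosen so that $\EE[\e^{Lt-c\xi}D]\le\met(x,y)+t^2$. As $1\le\e^{-c\xi}+c\,\xi$, it follows that
\begin{equation*}
\met_t(x,y)\le\EE[D]\le\e^{-Lt}\big(\met(x,y)+t^2\big)+c\,\EE[\xi D].
\end{equation*}
By the triangle inequality and $\xi\le2t$,
\begin{align*}
\EE[\xi D]&\le\met(x,y)\int_0^{2t}\big(\PP_x[\B_r\notin B]+\PP_y[\B_r\notin B]\big)\dd r\\
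&\qquad+2t\,\big(W_1(\mu^x_t,\delta_x)+W_1(\mu^y_t,\delta_y)\big).
\end{align*}
This is $\oo(t)$, by continuity of paths and Theorem \ref{AGS}. Hence $\kappa(x,y)\ge L$, and so $k_*(z)\ge k(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (i) holds, the space is $\RCD(k_0,\infty)$. Theorems \ref{AGS}, \ref{BHSthm} and \ref{GEtoEik} then give (ii) and (iii).

If (ii) holds, so does $\GE_q(k_0)$. The space is then $\RCD(k_0,\infty)$ by Theorems \ref{GEtoEik} and \ref{constant}, and (i) follows from Theorem \ref{BHSthm}.

If (iii) holds, the space is $\RCD(k_0,\infty)$ by Proposition \ref{TEtoCR}(a) and Theorem \ref{constant}. Proposition \ref{TEtoCR}(c) then gives (iv).

If (iv) holds, the space is $\RCD(K,\infty)$ for some $K$ by Theorem \ref{constant}. Theorems \ref{variable} and \ref{BHSthm} then give (i).

For $p\ge2$, the estimate $\TE_p(k)$ and the Sobolev-to-Lipschitz property imply the eikonal property, by Proposition \ref{TEtoCR}(b) and Theorem \ref{GEtoEik}. Conversely, (i) implies the Sobolev-to-Lipschitz property. The last assertion of the theorem is proved in the next section.
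\end{proof}

\section{A counterexample at the endpoint}

\begin{thm}\label{example}
Let $X=[0,1]$ with the Euclidean distance, and let $\meas=\mathscr L^1+\nu$, where $\nu\ne0$ is a finite measure singular to Lebesgue measure. This space is infinitesimally Hilbertian, has the Sobolev-to-Lipschitz property, and satisfies $\LC(0)$, $\CR(0)$ and $\TE_1(0)$. It is not $\RCD(K,\infty)$ for any $K\in\R$.
\end{thm}

For $\nu=\delta_0$, the associated process is Brownian motion with sticky reflection at $0$.

\begin{proof}
\emph{The energy.} Let $N$ be a Lebesgue null Borel set which carries $\nu$. Suppose that Lipschitz functions $f_n$ converge to $f$ in $L^2(\meas)$, with $\lip(f_n)$ bounded in $L^2(\meas)$. Then they are bounded in $H^1(0,1)$, so $f$ has a continuous representative in $H^1(0,1)$, and $\E(f)\ge\int_0^1|f'|^2\dd x$.

Conversely, given $f\in H^1(0,1)$, approximate $f'\,\mathbf 1_{X\setminus N}$ in $L^2(\meas)$ by continuous functions $g_n$. The functions $f_n(x):=f(0)+\int_0^xg_n\dd r$ converge uniformly to $f$, and $\lip(f_n)=|g_n|$. Hence
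\begin{equation*}
W^{1,2}=H^1(0,1),\qquad\E(f)=\int_0^1|f'|^2\dd x,\qquad|\D f|=|f'|\,\mathbf 1_{X\setminus N}.
\end{equation*}
The first two assertions follow.

\emph{Contraction.} Let $f$ be $1$-Lipschitz, $\lambda>0$ and $u:=(1-\lambda\Delta)^{-1}f$. The weak form of this equation says that for a.e.\ $r$,
\begin{equation}\label{resolvent}
\lambda\,u'(r)=\int_{[0,r]}(u-f)\dd\meas=-\int_{(r,1]}(u-f)\dd\meas.
\end{equation}
Put $U(r):=u(r)-r$, and suppose that $U(y)-U(x)$ has a positive maximum over all pairs $x\le y$. At a maximizing pair, $(u-f)(y)>(u-f)(x)$. So either $(u-f)(y)>0$ or $(u-f)(x)<0$.

In the first case, \eqref{resolvent} shows that $U$ is strictly convex near $y$. Since $y>x$ maximizes $U$ on $[x,1]$, we must have $y=1$. But then \eqref{resolvent} gives $u'<0$ near $1$, contradicting maximality. In the second case, $U$ is strictly concave near its minimum point $x$ on $[0,y]$, which forces $x=0$. Then $u'<0$ near $0$, again a contradiction.

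Thus $u'\le1$, and likewise $u'\ge-1$. Since $\Ht_t=\lim_{n}(1-t\Delta/n)^{-n}$, this proves $\LC(0)$, and hence $\CR(0)$.

The form $\E$ is regular, strongly local and conservative, and points have positive capacity. Brownian motion therefore exists from every point, and its transition function gives the continuous version of $\Ht_tf$; see \cite{FOT}. Any coupling of the laws at time $2t$ lifts to a coupling of the paths by disintegration, as in \cite[Lemma 5.1]{BHS}. For $k=0$, the cost $W_1^{\kk}(\mu_1,\mu_2,t)$ is thus the $W_1$-distance between these laws. By $\LC(0)$ and duality, it is nonincreasing in $t$. This is $\TE_1(0)$.

\emph{Failure of the curvature bound.} Let $u(x):=x$. At least one of the measures $\mathscr L^1\otimes\nu$ and $\nu\otimes\mathscr L^1$ has a nonzero restriction $\pi$ to $\{(x,y):x>y\}$. The pair $(u,\pi)$ is admissible in the definition of the eikonal property. However, one marginal of $\pi$ is carried by $N$, where $|\D u|=0$. The eikonal property therefore fails, and by Theorem \ref{GEtoEik} the space is not $\RCD(K,\infty)$ for any $K$.
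\end{proof}

\end{document}
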